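\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\ue{{\underline{e}}}
\DeclareMathOperator{\Gr}{Gr}
\begin{document}

\title[Quiver Grassmannians of type $\widetilde D_n$: a short proof]{Quiver Grassmannians of type $\widetilde D_n$\\[10pt] Thin layers and decompositions into affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorscheid and Weist gave ordered bases for the indecomposable representations of a quiver of type $\widetilde D_n$ that have defect $-1$, lie in an exceptional tube, or are Schurian and lie in a homogeneous tube. They proved that all Schubert cells of the associated quiver Grassmannians are affine spaces or empty, and they determined the empty ones. We give a short proof of this theorem that uses only linear algebra. We cut the basis into thin layers and show that adding a layer multiplies a cell by an affine space, unless it makes the cell empty. One induction covers all these representations and all orientations, and it also yields the dimension of every cell.
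\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}

\noindent
The subrepresentations of dimension vector $\ue$ of a quiver representation $M$ form a projective variety, the quiver Grassmannian $\Gr_\ue(M)$. The Euler characteristics of these varieties are the coefficients in the formula of Caldero, Chapoton and Keller for cluster variables (\cite{CC}, \cite{CK}). A decomposition into affine spaces with an explicit list of cells reduces their computation to counting.

\subsection*{Schubert decompositions of quiver Grassmannians}
An ordered basis $\cB$ of $M$ divides $\Gr_\ue(M)$ into Schubert cells $C_\beta^M$, indexed by subsets $\beta$ of $\cB$ (\cite{L14}, \cite{L15}). These cells need not be affine spaces. For quivers of extended Dynkin type $\widetilde D_n$, Lorscheid and Weist list four families of representations with ordered bases in \cite[section 4.3]{LW1}. Up to symmetries of the diagram, these are the indecomposables of defect $-1$, those in the tube of rank $n-2$, those in the tubes of rank $2$, and the Schurian ones in the homogeneous tubes.

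\subsection*{The main result}
The following is the main theorem of their paper, \cite[Theorem 4.4]{LW1}. The bases and the two combinatorial conditions on $\beta$ are defined in section \ref{sec:Dn}.

\begin{thm*}
Let $(M,\cB)$ belong to one of the four families. The Schubert cell $C_\beta^M$ is empty if $\beta$ is contradictory of the first or of the second kind, and it is an affine space in all other cases.
\end{thm*}

\subsection*{Aim of this text}
The original proof encodes the quadratic equations of a cell in a decorated graph, the Schubert system, and develops a calculus for such graphs. It then inspects five types of local configurations for each of four orientations, with subcases depending on $\beta$. Its authors ask for a shorter argument. We give one, and it uses no result of \cite{LW1}. The remaining indecomposables are the subject of the sequel \cite{LW2}; they are not part of the above theorem, and we do not treat them.

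\subsection*{Towers}
Each of the bases splits into layers with at most one basis vector over each vertex, in such a way that the first $l$ layers span a subrepresentation. When a layer is added, the new equations are linear in the new unknowns, and their matrix is block triangular. Each diagonal block is constant, and it is part of the incidence matrix of a tree. Its cokernel is therefore described by certain paths, which we call bridges. A bridge in the top block makes the cell empty, and this explains both kinds of contradictory subsets. If there is a bridge in a lower block, then the block just above it comes from an earlier copy of the new layer, and this copy supplies the one missing column. The system is then solved by back substitution.

\subsection*{Relation to earlier work}
The closest work besides \cite{LW1} is \cite{CEFR}, where Cerulli Irelli, Esposito, Franzen and Reineke prove that the quiver Grassmannians of all indecomposables of affine quivers have cell decompositions; see \cite{Zhou} for flags of subrepresentations. That theorem covers more representations, but it asserts the existence of a decomposition and is not a statement about the Schubert cells of a given basis. We take from its proof the strategy of removing one quasi-simple quotient at a time and intersecting with the remaining subrepresentation, a construction that goes back to \cite{CC}. In \cite{CEFR}, the fibres are controlled by Auslander--Reiten theory, and the resulting affine bundles are trivialized by the Quillen--Suslin theorem. Here Lemma \ref{lem:bridges} replaces the first tool, and Step 2 in the proof of Theorem \ref{thm:tower} replaces the second. For the exceptional tubes, our layers are the quasi-simples from which the bases are glued in \cite[Appendix B]{LW1}. Solving the equations of a cell in triangular order is the method of \cite{L14}, \cite{L15} and \cite{LW1}.

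\subsection*{Side results}
The proof expresses the dimension of every non-empty cell through the Euler form. Like the original proof, it works over any commutative ring; see Remark \ref{rem:rings}.

\subsection*{Content overview}
Section \ref{sec:background} fixes the notation. Section \ref{sec:towers} determines the Schubert cells of a tower. Section \ref{sec:Dn} describes the four families and states the main theorem. Section \ref{sec:proof} deduces it by listing the bridges in each family.


\section{Background}\label{sec:background}

\noindent
Throughout, $Q$ is a finite quiver with vertex set $Q_0$ whose underlying graph is a tree. Representations are complex and finite dimensional.

\subsection{Coefficient quiver}
An \emph{ordered basis} $\cB=\coprod_{p\in Q_0}\cB_p$ of a representation $M$ consists of a linearly ordered basis $\cB_p$ of each $M_p$. Its \emph{coefficient quiver} $\Gamma$ has vertex set $\cB$. For $v:p\to q$, $s\in\cB_p$ and $t\in\cB_q$, it has an arrow $(v,s,t)$ from $s$ to $t$ if $t$ occurs in $M_v(s)$ with a non-zero coefficient, the \emph{weight} of the arrow.

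\subsection{Schubert decompositions}
Let $\beta\subset\cB$ be \emph{of type $\ue$}, that is, $\#(\beta\cap\cB_p)=e_p$ for all $p$. The \emph{Schubert cell} $C_\beta^M$ consists of the subrepresentations $N$ for which each $N_p$ has a basis in the reduced echelon form
\[
 w_j \ = \ j \ + \sum_{i\in\cB_p-\beta,\ i<j} w_{i,j}\, i \qquad\qquad (j\in\beta\cap\cB_p).
\]
It is the closed subvariety of the affine space with coordinates $w_{i,j}$ given by the conditions $M_v(w_j)\in N_q$ for $v:p\to q$. The cells of type $\ue$ partition $\Gr_\ue(M)$, and they do not change if a basis vector is rescaled. The classes of the elements of $\cB-\beta$ form a basis of $M/N$, and for $j\in\beta\cap\cB_p$ we have
\begin{equation}\label{eq:reduce}
 j \ \equiv \ -\sum_{i\in\cB_p-\beta,\ i<j} w_{i,j}\, i \pmod{N_p}.
\end{equation}


\section{Towers}\label{sec:towers}

\subsection{Bridges}
For subsets $T$ and $S$ of $Q_0$, let $A(T,S)$ be the set of arrows that start in $T$ and end in $S$. Define
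\[
 \partial_{T,S}:\ \C^{T\cap S}\longrightarrow\C^{A(T,S)}, \qquad (\partial_{T,S}\,x)_v \ = \ x_p-x_q \quad\text{for }v:p\to q,
\]
where $x$ is extended by zero to $Q_0$. This is a special case of Ringel's map for computing homomorphisms and extensions (\cite{Ringel}). The number $\langle T,S\rangle=\#(T\cap S)-\#A(T,S)$ is the Euler form of the indicator vectors of $T$ and $S$. A subset $U\subset T$ is \emph{successor closed in $T$} if every arrow from $U$ to $T$ ends in $U$.

\begin{df}
A \emph{bridge from $T$ to $S$} is a path $B$ of positive length in the underlying tree of $Q$ whose arrows lie in $A(T,S)$, whose interior vertices lie in $T\cap S$, and whose two ends lie outside $T\cap S$. We fix a direction of travel on $B$. For $\eta\in\C^{A(T,S)}$, we put $\sigma_B(\eta)=\sum_{v\in B}\pm\eta_v$, with the sign $+$ exactly when $v$ points in this direction.
\end{df}

\begin{lemma}\label{lem:bridges}
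Let $T,S\subset Q_0$.
\begin{enumerate}
\item A vector $\eta$ lies in the image of $\partial_{T,S}$ if and only if $\sigma_B(\eta)=0$ for all bridges $B$ from $T$ to $S$.
\item Let $U$ be successor closed in $T$, and let $Y\subset S$ be such that $S-Y$ is successor closed in $S$. Then the bridges from $U$ to $Y$ are the bridges from $T$ to $S$ whose arrows all lie in $A(U,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum $\sigma_B(\partial_{T,S}\,x)$ telescopes to zero. Conversely, let all $\sigma_B(\eta)$ vanish. The graph with vertices $Q_0$ and edges $A(T,S)$ is a forest, so there is a function $x:Q_0\to\C$ with $x_p-x_q=\eta_v$ on all of its edges. A path in this forest between two vertices outside $T\cap S$ is a concatenation of bridges, so $x$ has the same value at both. After subtracting a constant on each component, $x$ vanishes outside $T\cap S$.

(2) Let $v:p\to q$ be in $A(U,Y)$. If $q\in T$, then $q\in U$, and if $p\in S$, then $p\in Y$. Hence an end of $v$ lies in $T\cap S$ if and only if it lies in $U\cap Y$.
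\end{proof}

\subsection{Definition of towers}
Consider subsets $T_1,\dotsc,T_m$ of $Q_0$, the \emph{layers}, and \emph{gluing vectors} $\xi_l\in\C^{A(T_l,T_{l-1})}$ for $l=2,\dotsc,m$. The associated \emph{layered representation} $M$ has a basis vector $[p,l]\in M_p$ for each $l$ and each $p\in T_l$. The basis of $M_p$ is ordered by $l$, and an arrow $v:p\to q$ acts by
\begin{equation}\label{eq:layered}
 M_v[p,l] \ = \ [q,l] \ + \ \xi_{l,v}\,[q,l-1].
\end{equation}
Terms that refer to a non-existent basis vector are read as zero.

\begin{df}
A layered representation is a \emph{tower} if it has the following properties.
\begin{enumerate}
\item[(T1)] $\sigma_B(\xi_l)\neq0$ for every $l\geq 2$ and every bridge $B$ from $T_l$ to $T_{l-1}$.
\item[(T2)] If $l\geq k+2$ and there is a bridge from $T_l$ to $T_k$, then it is the only one, and $T_l=T_{k+1}$.
\end{enumerate}
For $\beta\subset\cB$, put $U_l=\{p\in T_l\mid [p,l]\in\beta\}$ and $Y_l=T_l-U_l$. We call $\beta$ \emph{admissible} if each $U_l$ is successor closed in $T_l$ and there is no bridge from $U_l$ to $Y_{l-1}$ for any $l\geq2$.
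\end{df}

\subsection{The Schubert cells of a tower}

\begin{thm}\label{thm:tower}
Let $M$ be a tower. If $\beta$ is admissible, then $C_\beta^M$ is an affine space of dimension $\sum_{k<l}\langle U_l,Y_k\rangle$. Otherwise $C_\beta^M$ is empty.
\end{thm}

\begin{proof}
We use induction on $m$. For $m=1$, the cell is a point if $U_1$ is successor closed, and it is empty if not. Let $m\geq2$ and $U=U_m$. The first $m-1$ layers span a subrepresentation $M'$, which is again a tower. Put $\beta'=\beta\cap M'$ and $C'=C_{\beta'}^{M'}$. For $N\in C_\beta^M$, we have $N\cap M'\in C'$, and the image of $N$ in $M/M'$ is a subrepresentation with support $U$. So we may assume that $\beta'$ is admissible and that $U$ is successor closed in $T_m$. In particular, $C'$ is an affine space of the stated dimension.

\medskip\noindent\emph{Step 1: the equations.}
Let $N'\in C'$ and $X=M'/N'$. A point of $C_\beta^M$ over $N'$ is spanned by $N'$ and vectors $[p,m]+u_p$ for $p\in U$. Here $u_p$ is a combination of the $[p,k]$ with $k<m$ and $p\in Y_k$, so we can regard it as an element of $X_p$. Put $u_q=0$ for $q\notin U$. For an arrow $v:p\to q$ with $p\in U$, the vector $[q,m]$ exists if and only if $q\in U$. By \eqref{eq:layered}, the span is therefore a subrepresentation if and only if
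\begin{equation}\label{eq:system}
 X_v(u_p)-u_q \ = \ -\xi_{m,v}\,[q,m-1] \quad\text{in }X_q \qquad\text{for all }v:p\to q\text{ with }p\in U.
\end{equation}
The left hand side defines a linear map
\[
 D:\quad E=\bigoplus_{p\in U}X_p \quad\longrightarrow\quad F=\bigoplus_{v:p\to q,\ p\in U}X_q.
\]
We say that a basis vector $[p,k]$ of $X$ has \emph{level} $k$. The parts of level $k$ of $E$ and $F$ are $\C^{U\cap Y_k}$ and $\C^{A(U,Y_k)}$. By \eqref{eq:reduce} and \eqref{eq:layered}, all coefficients of the system \eqref{eq:system} are polynomial functions on $C'$, and $D$ does not raise levels. Thus $D$ is block triangular, and its diagonal blocks are the constant maps $\partial_k=\partial_{U,Y_k}$.

The part of level $m-1$ of \eqref{eq:system} reads $\partial_{m-1}x=-\xi_m|_{A(U,Y_{m-1})}$. If there is a bridge from $U$ to $Y_{m-1}$, this has no solution by Lemma \ref{lem:bridges} and (T1), and the cell is empty. From now on, let $\beta$ be admissible.

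\medskip\noindent\emph{Step 2: making the diagonal blocks surjective.}
Call $k$ \emph{deficient} if $\partial_k$ is not surjective. In this case there is a bridge $B$ from $U$ to $Y_k$, and $k\leq m-2$ by admissibility. By Lemma \ref{lem:bridges}(2) and (T2), this bridge is unique and $T_{k+1}=T_m$. Hence the image of $\partial_k$ is the hyperplane $\sigma_B=0$. By (T1), it does not contain $\eta_k=\xi_{k+1}|_{A(U,Y_k)}$.

Since $U\subset T_{k+1}$, we can form the vector
\[
 s_k \ = \ \bigl([p,k+1]\bigr)_{p\in U} \ \in \ E.
\]
As $U$ is successor closed in $T_{k+1}$, formula \eqref{eq:layered} gives $(Ds_k)_v=\xi_{k+1,v}\,[q,k]$. So $Ds_k$ vanishes above level $k$, and its part of level $k$ is $\eta_k$. The vector $s_k$ itself vanishes above level $k+1$, and its part of level $k+1$ is $(1,\dotsc,1)\in\C^{U\cap Y_{k+1}}$. In particular, the columns of $\partial_{k+1}$ add up to zero. The set $U\cap Y_{k+1}$ is not empty: otherwise $U\subset U_{k+1}$, and $B$ would be a bridge from $U_{k+1}$ to $Y_k$ by Lemma \ref{lem:bridges}(2), contrary to admissibility.

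For every deficient $k$, replace one of the original basis vectors of level $k+1$ of $E$ by $s_k$. This base change is polynomial on $C'$ and has determinant $1$. Now \emph{assign the level $k$ to $s_k$}. The matrix of $D$ is still block triangular with constant diagonal blocks. For each deficient $k$, the block $\partial_{k+1}$ has lost a column that lies in the span of its other columns, and the block $\partial_k$ has gained the column $\eta_k$. So all diagonal blocks are now surjective.

\medskip\noindent\emph{Step 3: back substitution.}
After a constant base change in each level of $E$, every diagonal block has the form $(\,\mathrm{id}\ \ 0\,)$. We solve \eqref{eq:system} from the top level downwards. This expresses the unknowns that belong to the identity matrices as polynomials in the other unknowns and the coordinates of $C'$, and no equation is left. Hence $C_\beta^M\simeq C'\times\A^d$ with $d=\dim E-\dim F=\sum_{k<m}\langle U,Y_k\rangle$.
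\end{proof}

\begin{ex}
Let $Q$ consist of four arrows $z:q_z\to q_0$ for $z=a,b,c,d$. Take the layers
\[
 T_1=\{q_0,q_a\},\qquad T_2=T_4=\{q_0,q_c,q_d\},\qquad T_3=\{q_0,q_a,q_b\},
\]
and let $\xi_2,\xi_3,\xi_4$ be the indicator vectors of $c,b,c$. Let $U_1=U_2=\emptyset$, $U_3=\{q_0\}$ and $U_4=T_4$. When the last layer is added, level $1$ has two equations and one unknown, level $2$ has two equations and three unknowns, and level $3$ is empty. Step 2 moves one unknown from level $2$ to level $1$, and both blocks become invertible. Thus $C_\beta^M\simeq C'\simeq\A^2$. This is the open cell of $\Gr_\ue(M)\simeq\P^1\times\P^1$.
\end{ex}


\section{Schubert decompositions for type $\widetilde D_n$}\label{sec:Dn}

\noindent
Let $n\geq4$, and let $Q$ be any orientation of the graph
\[
\xymatrix@R=2pt@C=28pt{
 q_b\ar@{-}[rd]^b & & & & & q_c\\
 & q_0\ar@{-}[r]^{v_0} & q_1\ar@{-}[r] & \ \dotsb\ \ar@{-}[r]^{v_{n-5}} & q_{n-4}\ar@{-}[ru]^c\ar@{-}[rd]_d\\
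 q_a\ar@{-}[ru]_a & & & & & q_d
}
\]
We call $q_0,\dotsc,q_{n-4}$ the \emph{central vertices} and the other four the \emph{leaves}. In this picture, every arrow points either to the left or to the right.

\subsection{Bases for some indecomposable representations}\label{subsec:bases}
We write the four families of \cite[section 4.3]{LW1} as layered representations. If $\xi_l$ is the indicator vector of an arrow $v$, we say that $T_l$ is \emph{glued along $v$}. Two sorts of layers occur.

Delete from $Q$ all arrows that point to the left. The vertex sets of those connected components that contain a central vertex are the \emph{right strands}. The \emph{left strands} are defined symmetrically. A central vertex lies in one strand of each type, and a leaf lies in exactly one strand. We order the strands cyclically: first the right strands from left to right, then the left strands from right to left. Let $S^+$ be the successor of $S$. We define an arrow $g(S)\in A(S^+,S)$ as follows. It is $c$ for the last right strand and $b$ for the last left strand. Otherwise it is the arrow $v_i$ that separates $S$ from $S^+$.

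For $L\subset\{a,b,c,d\}$, let $I(L)$ consist of all central vertices, the sources $q_z$ with $z\in L$, and the sinks $q_z$ with $z\in\{a,b,c,d\}-L$.

\subsection*{Tube of rank $n-2$}
The layer $T_1$ is a right strand. For $l=2,\dotsc,m$, the layer $T_l=T_{l-1}^+$ is glued along $g(T_{l-1})$.

\subsection*{Defect $-1$}
Take the preceding construction, starting with the right strand $R$ that contains $q_0$. Then replace the first layer by the set $R'$ that arises from $R$ by removing $q_b$ if it is a source and adding $q_b$ if it is a sink. The gluing arrows stay the same. The family also contains the simple projective at a leaf, which has a single layer.

\medskip
In \cite{LW1}, the coefficient quivers of these two families are drawn as a snake of rows that run alternately to the right and to the left, joined by vertices over $q_c$ and $q_b$. Our layers result from cutting the snake at each arrow that points against its direction; pendant vertices stay with their neighbours. The conditions (min) and (max) of \cite{LW1} say that the end pieces are complete layers. Here is the case of defect $-1$ with $n=6$, $m=7$ and all arrows pointing to the right, numbered as in \cite[Example 5.1]{LW1}. The gluing arrows are dashed.
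\[
\xymatrix@R=1pt@C=24pt{
3\ar[rr]^a & & 4\ar[r]^{v_0} & 5\ar[r]^{v_1} & 6\ar[rr]^d\ar[rd] & & 7\\
& & & & & 8\\
& & 12\ar@{-->}[r] & 11\ar@{-->}[r] & 10\ar@{-->}[ru]_c\\
& 14\ar@{-->}[ru]^b\ar[rd]\\
15\ar[rr]_a & & 16\ar[r] & 17\ar[r] & 18\ar[rr]^d\ar[rd] & & 19\\
& & & & & 20\\
& & & 23\ar@{-->}[r] & 22\ar@{-->}[ru]_c
}
\]
In the other two families, the layers are the rows of the pictures in \cite{LW1}.

\subsection*{Tubes of rank $2$}
For odd $l$, we have $T_l=I(\{a,d\})$, glued along $d$ if $l>1$. For even $l$, we have $T_l=I(\{b,c\})$, glued along $c$.

\subsection*{Homogeneous tubes}
There are two layers, $T_1=I(\{a\})$ and $T_2=I(\{b,c,d\})$. The non-zero entries of $\xi_2$ are $\xi_{2,b}=1$ and $\xi_{2,c}=\mu\in\C^\times$. We require $\mu\neq1$ if $q_b$ and $q_c$ are both sinks or both sources, and $\mu\neq-1$ otherwise. In \cite{LW1}, the two arrows over $c$ have weights $\mu_0$ and $\mu_1$. Rescaling the basis vector over $q_c$ gives our form, with $\mu=(\mu_0/\mu_1)^{\pm1}$.

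\subsection{Contradictory $\beta$ of the first and of the second kind}\label{subsec:contra}
An arrow $(v,s,t)$ of $\Gamma$ is \emph{extremal} if no other arrow $(v,s',t')$ satisfies $s'\leq s$ and $t'\geq t$. A subset $\beta$ is \emph{contradictory of the first kind} if some extremal arrow starts in $\beta$ and ends outside $\beta$.

A \emph{turn} is a pair $(l,\{x,y\})$ with $2\leq l\leq m$ of the following form. In the first two families, either $T_l$ is glued along $b$ and $\{x,y\}=\{a,b\}$, or $T_l$ is glued along $c$ and $\{x,y\}=\{c,d\}$. In the other two families, $\{x,y\}$ is a two-element subset of the set $L$ with $T_l=I(L)$. The \emph{path of the turn} is the path from $q_x$ to $q_y$.

A subset $\beta$ is \emph{contradictory of the second kind} if it is not contradictory of the first kind and some turn $(l,\{x,y\})$ satisfies the following conditions.
\begin{enumerate}
\item[(C1)] $[p,l]\in\beta$ and $[p,l-1]\notin\beta$ for all central vertices $p$ on the path of the turn.
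\item[(C2)] For $z\in\{x,y\}$, we have $[q_z,l]\in\beta$ if $q_z$ is a source, and $[q_z,l-1]\notin\beta$ if $q_z$ is a sink.
\end{enumerate}
This is the explicit form of the notion that is given family by family in \cite[section 4.3]{LW1}. For the homogeneous tubes, the list there omits the requirement on a sink over $q_d$, which is part of condition (4) of the definition in \cite[section 4.1]{LW1}.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $(M,\cB)$ belong to one of the four families of section \ref{subsec:bases}, and let $\ue$ be any dimension vector. In the Schubert decomposition
\[
 \Gr_\ue(M) \ = \ \coprod_{\beta\text{ of type }\ue} C_\beta^M,
\]
the cell $C_\beta^M$ is empty precisely when $\beta$ is contradictory of the first or of the second kind. Every other cell is an affine space of dimension $\sum_{k<l}\langle U_l,Y_k\rangle$.
\end{thm}

Since the Euler characteristic is additive, we obtain the following.

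\begin{cor}
The Euler characteristic of $\Gr_\ue(M)$ counts the subsets of type $\ue$ that are contradictory of neither kind.
\end{cor}


\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent
For each family, we check the following claim.
\begin{enumerate}
\item[($*$)] $M$ is a tower, and the bridges of length at least $2$ from $T_l$ to $T_{l-1}$ are the paths of the turns $(l,\{x,y\})$.
\end{enumerate}

\subsection{Tube of rank $n-2$}

\begin{lemma}\label{lem:strands}
There is no bridge from a strand $T$ to a strand $S$ unless $T=S^+$, and then there is exactly one. It consists of $a$ and $b$ if $g(S)=b$, of $c$ and $d$ if $g(S)=c$, and of $g(S)$ alone otherwise.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $T$ is a right strand. If $S=T$, there is no bridge. If $S$ is another right strand, then $T\cap S=\emptyset$, and the bridges are the arrows from $T$ to $S$. Such an arrow is a left-pointing $v_i$, so it exists exactly when $T=S^+$, and then it is $g(S)$.

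Let $S$ be a left strand. No arrow lies within both strands and $Q$ is a tree, so $T\cap S$ is empty or a single central vertex. A right-pointing arrow starts in $T$ if and only if it ends in $T$, and the same holds for left-pointing arrows and $S$. Hence $A(T,S)$ consists of the arrows whose right-hand end lies in $T\cap S$. A bridge thus consists of two arrows whose common right-hand end is the vertex of $T\cap S$. Two such arrows exist exactly when $T\cap S=\{q_0\}$, that is, when $T=S^+$, and they are $a$ and $b$.
\end{proof}

This gives (T2) and the list of bridges. The bridge from $S^+$ to $S$ contains $g(S)$, so $\sigma_B(\xi_l)=\pm1$, which is (T1).

\subsection{Defect $-1$}
It suffices to show that the bridges from a strand $T$ to $R'$ are the same as those from $T$ to $R$. The latter do not contain $b$ by Lemma \ref{lem:strands}, and $R'$ differs from $R$ only in $q_b$. So we have to exclude a bridge from $T$ to $R'$ that contains $b$.

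If $T=R$, then $q_b$ is the only vertex of $T\cup R'$ outside $T\cap R'$, whereas a bridge has two ends. If $T\neq R$ and $b\in A(T,R')$, then $b$ points to the left and $T$ is the left strand through $q_0$. Thus the leaf $q_b$ lies in $T\cap R'$, and it can be neither an end nor an interior vertex of a bridge.

\subsection{Tubes of rank $2$ and homogeneous tubes}
Let $L$ and $L'$ be complementary subsets of $\{a,b,c,d\}$. Then $I(L)\cap I(L')$ is the set of central vertices, and $A(I(L),I(L'))$ consists of the $v_i$ and the arrows in $L$. So the bridges from $I(L)$ to $I(L')$ are the paths from $q_x$ to $q_y$ for distinct $x,y\in L$. There is no bridge from a set to itself.

For a tube of rank $2$, there is thus exactly one bridge from $T_l$ to $T_k$ if $l-k$ is odd, and none if $l-k$ is even. This gives (T2). The bridge from $T_l$ to $T_{l-1}$ contains the gluing arrow, which gives (T1).

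For a homogeneous tube, (T2) is vacuous. Up to sign, $\sigma_B(\xi_2)$ equals $1$ for $\{x,y\}=\{b,d\}$ and $\mu$ for $\{c,d\}$. For $\{b,c\}$, it equals $1-\mu$ if $q_b$ and $q_c$ are both sinks or both sources, and $1+\mu$ otherwise. These numbers are non-zero, so (T1) holds. This proves ($*$) for all families.

\subsection{The empty cells}
By Theorem \ref{thm:tower}, it remains to see that $\beta$ is admissible if and only if it is contradictory of neither kind.

No arrow of $\Gamma$ leads to a later layer, so all arrows within a layer are extremal. An arrow $[p,l]\to[q,l-1]$ over $v$ is extremal unless $\Gamma$ also contains $[p,l]\to[q,l]$ or $[p,l-1]\to[q,l-1]$. So it is extremal if and only if $q\notin T_l$ and $p\notin T_{l-1}$, which means that $v$ is a bridge of length $1$ from $T_l$ to $T_{l-1}$. By (T1), every such bridge carries an arrow of $\Gamma$. In view of Lemma \ref{lem:bridges}(2), $\beta$ is therefore not contradictory of the first kind if and only if all $U_l$ are successor closed and there is no bridge of length $1$ from any $U_l$ to $Y_{l-1}$.

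Let $\beta$ be such a subset. By ($*$) and Lemma \ref{lem:bridges}(2), the longer bridges from $U_l$ to $Y_{l-1}$ are the paths of turns whose arrows lie in $A(U_l,Y_{l-1})$. Conditions (C1) and (C2) imply this property. Conversely, such a bridge has its interior in $U_l\cap Y_{l-1}$, which is (C1), and its end arrows in $A(U_l,Y_{l-1})$, which gives (C2). So $\beta$ fails to be admissible exactly when it is contradictory of the second kind. Theorem \ref{thm:main} follows. \qed

\begin{rem}\label{rem:rings}
Lemma \ref{lem:bridges} and its proof hold over any commutative ring. In the first three families, all sums $\sigma_B(\xi_l)$ are $\pm1$, and in the fourth there is no deficient level. So the diagonal blocks in Step 3 are integer matrices that are surjective over $\Z$, and the base change there can be chosen over $\Z$. Hence Theorem \ref{thm:main} holds over any commutative ring, provided that the three sums in the homogeneous case are units.
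\end{rem}


\end{document}
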